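# Optimal Differentially Private Ranking on Every Comparison Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal accuracy of differentially private ranking from pairwise comparisons is known when the compared pairs are sampled uniformly. We determine it, up to polylogarithmic factors, for every comparison graph in the Bradley–Terry–Luce model, with the graph public and the outcomes private. For two items $u,v$, let $\omega(u,v)$ be the minimum of $\max\{\|f\|_2,\|f\|_\infty/\varepsilon\}$ over unit flows $f$ from $u$ to $v$. We show that $\min\{1,\max_{u,v}\omega(u,v)\}$ is both the minimax entrywise error and the threshold for top-$k$ recovery. A polynomial-time, purely private estimator attains it, even when each pair is compared at most once. Once this rate is below an inverse polylogarithm, a single $(\varepsilon,\delta)$-private release estimates every score difference at its own optimal rate $\omega(u,v)$, again up to logarithms. In general the rate does not split into a statistical term and a term proportional to $1/\varepsilon$.

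**Keywords:** differential privacy, ranking, Bradley–Terry–Luce model, network flows, minimax optimality

## 1 Introduction

Rankings are often computed from judgments that their authors would not want disclosed. An analyst who publishes such a ranking needs to know how much accuracy privacy will cost. The answer depends on which pairs were compared, and in applications these pairs are seldom a uniform sample.

- **Leaderboards.** A language model is mostly compared with its contemporaries, so models released years apart are linked by long chains of votes.
- **Educational assessment.** Teachers compare many essays within a school, while a few moderation exercises connect different schools.
- **Recommendation systems.** Customers choose between similar products, and popular products are compared far more often than others.

Cai, Chakraborty and Wang [5] found the optimal rates under differential privacy (DP) for uniform sampling. If each pair of $n$ items is compared with probability $p$, their entrywise rate is
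$$\sqrt{\frac{\log n}{np}}+\frac{\log n}{np\varepsilon}.\tag{1.1}$$
We ask what replaces (1.1) when the comparison graph is arbitrary. We answer this question up to polylogarithmic factors, with no assumption on degrees, expansion or repetition.

### 1.1 Main Results and Our Contribution

**The minimax rate on every graph.** Let $G$ be the multigraph with one edge for each of the $m$ comparisons. Define
$$\omega(u,v)=\min_{f\text{ unit flow from }u\text{ to }v}\max\Big\{\|f\|_2,\ \frac{\|f\|_\infty}{\varepsilon}\Big\},\qquad \omega(G)=\max_{u,v}\omega(u,v).\tag{1.2}$$
Theorems 2.1 and 2.3 show that the minimax entrywise error under $(\varepsilon,\delta)$-DP is $\min\{1,\omega(G)\}$, up to a power of $\log m$, for all $0\le\delta\le\varepsilon\le1$. The upper bound holds with $\delta=0$. The authors of [5] ask when approximate privacy is cheaper than pure privacy. For this problem, there is no graph on which it saves more than a polylogarithmic factor.

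**All pairs at their own rates.** The lower bound $\min\{1,\omega(u,v)\}$ holds even for an estimator that spends its whole privacy budget on the single difference $\theta_u-\theta_v$. When $\omega(G)$ is below an inverse polylogarithm, Theorem 2.2 matches all of these lower bounds with one release. Privacy composition over the pairs therefore costs only logarithmic factors.

**Behavior that uniform sampling does not show.** On a simple design the optimal error grows like $\varepsilon^{-1/3}$, so no formula of the shape (1.1) is valid in general. On another, the perturbed maximum likelihood estimator (MLE) of [5] has constant error, while the optimal error is of order $(\log n)^2/n$.

**A private linearization of the model.** Our main tool converts wins and losses on an arbitrary graph into independent unbiased measurements of score differences. The conversion preserves privacy and increases $\omega$ by at most a polylogarithmic factor.

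Two limitations should be stated at the outset. We treat $G$ as public, whereas [5] also protects which pairs were compared. Our general logarithmic factor is also large, namely $(\log m)^{35}$. If every compared pair is compared at least $C\log m$ times, the factor drops to $(\log n)^2$, which is best possible.

### 1.2 Related Work

Private estimation in the Bradley–Terry–Luce (BTL) model has mainly been studied on Erdős–Rényi graphs. The $\ell_2$ risk is treated in [6], with a public graph as here, and the entrywise risk in [5]. Xia and Gu [26] extend the analysis of the perturbed MLE to smaller privacy budgets and to inference. Local privacy is considered in [27]. We know of no earlier private minimax rate for general graphs.

Without privacy, sharp entrywise rates under uniform sampling appear in [10]. Effective resistance was linked to the BTL model in [17], under many repetitions of each comparison, and in [9], under compatibility conditions on the graph. The most general recent entrywise bounds are those of Yang and Ma [28] and of Han, Luo and Xu [15]. Both require the algebraic connectivity $\lambda_2$ of $G$ to be at least logarithmic, and [28] obtains error $(\log n)^{3/2}/\sqrt{\lambda_2}$. At $\varepsilon=1$ we have $\omega(G)^2\le2/\lambda_2$, and $\omega(G)$ can tend to zero on graphs where $\lambda_2$ does too.

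On a path our problem contains private continual counting, for which the binary tree mechanism [8, 11] was recently proved optimal [3, 16]. Our linear estimators are factorization mechanisms in the sense of [13]. The main step is to show that their error is controlled by a single pair of items. The lower bound is a two-point argument of the kind used for private simple tests in [7].

Several ingredients come from elsewhere.

- Packing disjoint regions around terminals goes back to [21], and is related to isolating cuts [22] and oblivious routing [25].
- Eliminating a constant fraction of the vertices in each round is modeled on [20].
- Our token process simulates the Rank Centrality chain [24], which [14] uses to draw samples from comparisons.
- We also use expander decomposition [18], cut sampling [19] and the Poisson estimator of an exponential [4].

### 1.3 Organization

Section 2 presents the estimators and the lower bound under edge DP. Section 3 treats individual DP. Section 4 works out examples, and Section 5 discusses open questions. The proofs omitted from these sections are in the appendices.

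### 1.4 Notation

Put $\ell=\log(3m)$. The letters $c,C$ denote positive absolute constants that may change between occurrences, and $\lesssim,\asymp$ hide such constants. Each edge has a fixed orientation $(e^+,e^-)$, with parallel edges oriented alike, and $(\nabla\phi)_e=\phi_{e^+}-\phi_{e^-}$. A subscript on $\nabla$ or $\omega$ indicates the graph or edge set. We write $\operatorname{har}(k)=\sum_{j\le k}1/j$, and $\gamma_{\rm E}$ is Euler's constant. Running times count arithmetic operations on real numbers.

## 2 Optimal Ranking under Edge Differential Privacy

### 2.1 Problem Formulation

**The ranking problem.** Let $G=(V,E)$ be a connected loopless multigraph with $n\ge2$ vertices and $m$ edges. Item $i$ has a score $\theta_i\in[-1,1]$ and a weight $w_i=\mathrm e^{\theta_i}$. The outcomes $Y=(Y_e)_{e\in E}$ are independent, and $i$ beats $j$ with probability $w_i/(w_i+w_j)$. Only differences of scores are identifiable, so we measure error by
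$$\operatorname{err}(u,v)=|(\hat\theta_u-\hat\theta_v)-(\theta_u-\theta_v)|.$$
For centered vectors, $\max_{u,v}\operatorname{err}(u,v)$ is within a factor two of $\|\hat\theta-\theta\|_\infty$.

**Edge differential privacy.** An algorithm $\mathcal M$ is $(\varepsilon,\delta)$ edge DP if
$$\mathbb P(\mathcal M(Y)\in S)\le \mathrm e^\varepsilon\,\mathbb P(\mathcal M(Y')\in S)+\delta$$
for all events $S$ and all outcome vectors $Y,Y'$ that differ in one coordinate. Throughout, $0<\varepsilon\le1$ and $0\le\delta\le\varepsilon$.

**The flow distance.** A vector $f\in\mathbb R^E$ is a unit flow from $u$ to $v$ if $\langle f,\nabla\phi\rangle=\phi_u-\phi_v$ for all $\phi$. The norm in (1.2) has dual norm
$$\|g\|_*=\min\{\|\alpha\|_2+\varepsilon\|\beta\|_1:\ g=\alpha+\beta\},$$
and convex duality gives
$$\omega(u,v)=\max\{\phi_u-\phi_v:\ \|\nabla\phi\|_*\le1\}.\tag{2.1}$$

We use three elementary facts. First, $\|g\|_*$ is monotone in each $|g_e|$, so truncating $\phi$ does not increase $\|\nabla\phi\|_*$. Second, a linear map whose $\ell_1$ and $\ell_2$ operator norms are at most $K$ has operator norm at most $K$ for $\|\cdot\|_*$. Third, $\omega(u,v)\ge m^{-1/2}$ for $u\ne v$.

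### 2.2 Estimation from Cardinal Measurements

We begin with a linear version of the problem. Let $H$ be a connected multigraph with at most $m$ edges and scores $\theta\in[-1,1]^{V(H)}$. We call a random vector $Z\in\mathbb R^{E(H)}$ *cardinal data* if, for an absolute constant $C_0$,
$$\mathbb P\big(|\langle f,Z-\nabla\theta\rangle|>C_0\|f\|_2(1+\sqrt t)\big)\le2\mathrm e^{-t}\qquad\text{for all }f\text{ and }t\ge0.\tag{2.2}$$
By Hoeffding's inequality, independent unbiased measurements with values in $[-4,4]$ satisfy (2.2). For privacy, two cardinal data sets count as adjacent when $\|Z-Z'\|_1\le40$.

If $f$ is a unit flow from $u$ to $v$, then $\langle f,Z\rangle$ estimates $\theta_u-\theta_v$ with error of order $\|f\|_2$ and sensitivity of order $\|f\|_\infty$. This explains (1.2) for one pair. The difficulty is that flows for different pairs can overlap heavily. The next proposition finds many flows with little overlap.

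Let $A$ be a finite set of *terminals*, each placed at a vertex. Several terminals may share a vertex. A *channel* $\gamma$ is a simple path from one terminal to another, possibly of length zero, together with a positive number $\eta_\gamma(e)$ on each of its edges.

**Proposition 2.1.** *Let $H$ be any multigraph, $D\ge1$ an integer and $r>0$. Suppose that $\max\phi\le r\|\nabla\phi\|_*$ for every $\phi\ge0$ that attains its maximum at a terminal and has at most $D$ terminals in its support. Put $\tau=C_1Dr^2$ and $\sigma=C_1Dr\varepsilon$, where $C_1=25600$. Then one can find in polynomial time channels with weights $P_\gamma\ge0$ such that:*

1. *every channel satisfies $\sum_e\eta_\gamma(e)\le\tau$ and $\max_e\eta_\gamma(e)\le\sigma$;*
2. *every edge satisfies $\sum_{\gamma\ni e}P_\gamma/\eta_\gamma(e)\le1$;*
3. *the total weight $P_{ab}$ of channels from $a$ to $b\ne a$ satisfies $P_{ab}\le1/D$, $\sum_bP_{ab}\le1$ and $\sum_{a,b}P_{ab}\ge0.99|A|$.*

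Our estimator uses these channels to express a constant fraction of the unknown scores in terms of the rest, and then repeats.

> **Algorithm 1: Private estimation by elimination**
>
> **Input:** $H$, $Z$, a set $U$ of $n\ge2$ vertices, and $r=\max_{u,v\in U}\omega_H(u,v)$.
>
> 1. Set $A=U$. While $|A|\ge2$:
>    - Apply Proposition 2.1 with $D=1$.
>    - Choose $F\subset A$ with $|F|\ge|A|/8$ such that each $u\in F$ has weight at least $1/8$ on channels from $u$ to $A\setminus F$.
>    - Let $f_u$ be the weighted average of these paths, viewed as unit flows, and let $Q_{uv}$ be the fraction that ends at $v$.
>    - Replace $A$ by $A\setminus F$.
> 2. Let $J$ be the number of rounds. For each eliminated $u$, release $X_u=\langle f_u,Z\rangle+L_u$, where the $L_u$ are independent Laplace variables of scale $640C_1rJ$.
> 3. Set $\hat\theta=0$ at the remaining vertex. In reverse order of elimination, set $\hat\theta_u=X_u+\sum_vQ_{uv}\hat\theta_v$.
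>
> **Output:** $(\hat\theta_u)_{u\in U}$.

**Proposition 2.2.** *Algorithm 1 runs in polynomial time and is $(\varepsilon/2,0)$-DP. For cardinal data and every $t\ge0$, with probability at least $1-\mathrm e^{-t}$,*
$$\max_{u,v\in U}\operatorname{err}(u,v)\le Cr\log n\,(\log n+t).$$

With Gaussian noise, the guarantee can be made specific to each pair.

**Proposition 2.3.** *If $\delta>0$, there is a polynomial-time $(\varepsilon/2,\delta)$-DP estimator such that, for cardinal data, with probability $1-O(m^{-5})$,*
$$\operatorname{err}(u,v)\le C\ell^{3}\sqrt{\log(2/\delta)}\ \omega_H(u,v)\qquad\text{for all }u,v\in V(H).$$

### 2.3 From Comparisons to Cardinal Measurements

When comparisons are repeated, the log-odds of each pair can be estimated almost without bias.

**Proposition 2.4.** *Suppose that every compared pair is compared at least $C\ell$ times. Then $Y$ can be mapped to cardinal data on $G$ so that adjacent inputs give adjacent outputs.*

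A single comparison admits no such estimate, and even a small bias on each edge can accumulate along a long flow. We remove the bias by simulation, starting with expanders. By the *gap* of a weighted graph we mean the second smallest eigenvalue of its normalized Laplacian. Fix
$$g=\tfrac12(400\ell)^{-2},\quad \rho=\frac{g}{96\mathrm e^4},\quad B=\lceil C\ell/g^2\rceil,\quad M=\lceil\ell\rceil\lceil30\ell\rceil+1,\quad D_0=\lceil C'\ell^{10}\rceil,$$
where first $C$ and then $C'$ is chosen sufficiently large.

> **Algorithm 2: Linearization by tokens**
>
> **Input:** a multigraph on a set $X$ with degrees $d_x\ge D_0$. Each edge has a winner or is void.
>
> 1. Assign each edge independently and uniformly to one of $B$ batches. Put $b_x=d_x/B$. Place an independent $\mathrm{Poisson}(\rho b_x)$ number of tokens at each $x$.
> 2. Process the edges batch by batch. For edge $e$, draw $U_e$ uniformly from $(0,1)$. If $e$ has a loser $x$ that holds more than $U_eb_x$ tokens, move one token from $x$ to the winner.
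> 3. Put $s_x=\lfloor d_x/D_0\rfloor$. Throw the tokens at $x$ independently and uniformly into $s_xM$ bins.
>
> **Output:** for each bin at $x$, holding $N$ tokens, the measurement $\operatorname{har}(N)-\gamma_{\rm E}-\log\big(\rho b_x/(s_xM)\big)$, clipped to $[-4,4]$.

**Proposition 2.5.** *Let the input graph be loopless, with at most $m$ edges and gap at least $g$.*

*(a) For every fixed value of the internal randomness, changing one outcome changes at most four measurements.*

*(b) Suppose that the outcomes are independent, and that $e=xy$ is won by $x$ with probability $\zeta_ew_x$ and by $y$ with probability $\zeta_ew_y$. Here $\zeta_e$ is unknown and both probabilities lie in $[\mathrm e^{-8},1/2]$. Then the output is within total variation distance $O(m^{-20})$ of independent $[-4,4]$-valued variables. Those at $x$ have mean $\theta_x-\theta_o$, where*
$$\theta_o=\log\Big(\sum_xd_xw_x\Big/\sum_xd_x\Big)\in[-1,1].$$

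An expander is thus replaced by a star, whose center $o$ is a new item. A general graph also has edges that lie in no expander of high degree, and these may be essential. We use the measurements already obtained to move the endpoints of such edges to a small set of *anchors*. The graph on the anchors has high average degree, so most of it can be converted in turn.

**Proposition 2.6.** *Suppose that $\omega(G)\le c\ell^{-35}$. From $G$ and $\varepsilon$ one can construct in polynomial time a connected multigraph $H$, with $V(H)\supseteq V$ and at most $m$ edges, and a randomized polynomial-time map $Y\mapsto Z\in[-4,4]^{E(H)}$, such that:*

1. *$\omega_H(u,v)\le C\ell^{11}\omega_G(u,v)$ for all $u,v\in V$;*
2. *each $\theta$ extends to a vector in $[-1,1]^{V(H)}$ such that $Z$ is within total variation distance $O(m^{-10})$ of a vector with independent $[-4,4]$-valued coordinates and mean $\nabla_H\theta$;*
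3. *applying any $(\varepsilon/2,\delta)$-DP algorithm for cardinal data to $Z$ gives an $(\varepsilon,\delta)$ edge DP algorithm.*

### 2.4 The Edge DP Upper Bounds

**Theorem 2.1.** *For every connected $G$ there is a polynomial-time $(\varepsilon,0)$ edge DP estimator with*
$$\sup_{\theta\in[-1,1]^n}\mathbb E\max_{u,v}\operatorname{err}(u,v)\le C\ell^{35}\min\{1,\omega(G)\}.$$
*If $\omega(G)\le c\ell^{-35}$, its maximum error is at most $C\ell^{13}\omega(G)$ with probability $1-O(m^{-5})$. If every compared pair is compared at least $C\ell$ times, there is such an estimator with risk at most $C(\log n)^2\omega(G)$.*

*Proof.* If $\omega(G)>c\ell^{-35}$, output zero. Otherwise apply Proposition 2.6, and then Proposition 2.2 with $U=V$ and $t=5\ell$. This gives the high-probability bound.

To bound the expectation, replace the output by zero whenever its range exceeds 4. This does not happen on the good event. The error is then always at most 6, and $m^{-5}\le\omega(G)$. The last claim follows from Propositions 2.4 and 2.2 by integrating the tail bound. ∎

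Using Proposition 2.3 in place of Proposition 2.2 gives our second main result.

**Theorem 2.2.** *Let $\delta>0$ and $\omega(G)\le c\ell^{-35}$. There is a polynomial-time $(\varepsilon,\delta)$ edge DP estimator such that, for every $\theta\in[-1,1]^n$, with probability $1-O(m^{-5})$,*
$$\operatorname{err}(u,v)\le C\ell^{14}\sqrt{\log(2/\delta)}\ \omega(u,v)\qquad\text{simultaneously for all }u,v.$$
*If every compared pair is compared at least $C\ell$ times, the condition on $\omega(G)$ can be dropped and $\ell^{14}$ replaced by $\ell^3$.*

### 2.5 The Edge DP Lower Bound

Write $\theta_{(1)}\ge\dots\ge\theta_{(n)}$ for the ordered scores.

**Theorem 2.3.** *Let $u\ne v$ and $s=\min\{1,\omega(u,v)\}$. Every $(\varepsilon,\delta)$ edge DP estimator satisfies*
$$\sup_{\theta\in[-1,1]^n}\mathbb E\operatorname{err}(u,v)\ge s/16.$$
*Moreover, for each $1\le k<n$, every $(\varepsilon,\delta)$ edge DP estimator of the top-$k$ set fails with probability at least $5/16$ at some $\theta$ with $\theta_{(k)}-\theta_{(k+1)}\ge s/4$.*

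Sorting the estimator of Theorem 2.1 gives the matching statement for ranking.

**Corollary 2.1.** *For every $G$ and $k$, the top-$k$ set can be recovered under $(\varepsilon,0)$ edge DP with probability $1-O(m^{-5})$ whenever $\theta_{(k)}-\theta_{(k+1)}\ge C\ell^{35}\omega(G)$. A separation of $\min\{1,\omega(G)\}/4$ is not sufficient for any $(\varepsilon,\delta)$ edge DP procedure.*

## 3 Optimal Ranking under Individual Differential Privacy

Suppose now that the edges of $G$ are assigned, publicly and arbitrarily, to individuals who each contribute at most $L$ comparisons. Individual DP calls two data sets adjacent when they differ only in the outcomes of one individual.

**Corollary 3.1.** *Under $(\varepsilon,\delta)$ individual DP, the minimax risk for $\max_{u,v}\operatorname{err}(u,v)$ lies between $\min\{1,\omega(G)\}/16$ and $CL\ell^{35}\min\{1,\omega(G)\}$.*

*Proof.* Individual DP implies edge DP, so Theorem 2.3 applies. For the upper bound, apply Theorem 2.1 with $\varepsilon/L$ and use group privacy. This multiplies $\omega(G)$ by at most $L$. ∎

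For bounded $L$, the regime studied in [5], this determines the rate on every design up to polylogarithmic factors.

## 4 Examples

### 4.1 Uniform Sampling and Effective Resistance

Let $R$ be the largest effective resistance between two vertices of $G$, and let $\lambda$ be the edge connectivity. The minimum of $\|f\|_2^2$ over unit flows is the effective resistance. The minimizing flow carries at most $R$ on each edge. Every unit flow across a minimum cut carries at least $1/\lambda$ on some edge. Hence
$$\max\Big\{\sqrt R,\frac1{\varepsilon\lambda}\Big\}\le\omega(G)\le\max\Big\{\sqrt R,\frac R\varepsilon\Big\}.$$
In particular, privacy costs at most a polylogarithmic factor on any graph when $\varepsilon\ge\sqrt R$. An Erdős–Rényi graph with $np\ge C\log n$ has $R\asymp1/\lambda\asymp1/(np)$ with probability tending to one. We then recover (1.1), with larger logarithmic factors.

### 4.2 A Round Robin with Rematches

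**Proposition 4.1.** *Compare every pair of $1,\dots,n$ once, and every consecutive pair $n^2$ further times. For $n^{-3/2}\le\varepsilon\le n^{-3/4}$,*
$$\omega(G)\asymp \frac1{n\,\varepsilon^{1/3}}.$$

Suppose that a formula $a(G)+b(G)/\varepsilon$ described the rate up to logarithms. The endpoints of this range would force $a\lesssim n^{-3/4}$ and $b\lesssim n^{-2}$, again up to logarithms. At $\varepsilon=n^{-5/4}$ the formula would give at most $n^{-3/4}$, whereas the rate is $n^{-7/12}$. So no such formula exists.

### 4.3 A Path

**Proposition 4.2.** *Compare each consecutive pair of $1,\dots,n$ exactly $n^3$ times, and let $\varepsilon=n^{-2}$. Then $\omega(G)=1/n$, and the minimax risk under $(\varepsilon,0)$ edge DP is of order $(\log n)^2/n$. For some $\theta$, the perturbed MLE of [5], with its prescribed noise scale and any admissible penalty, has maximum error above 1 with probability tending to one.*

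The factor $(\log n)^2$ in Theorem 2.1 therefore cannot be reduced.

## 5 Discussion

One flow problem describes the cost of privacy for BTL ranking on every comparison graph, up to polylogarithmic factors. We close with three questions that our arguments leave open.

**Hiding the graph.** Our lower bounds also hold under the stronger adjacency of [5], which may move a comparison to another pair. Our estimators, however, are built from $G$. We do not know whether one estimator can keep $G$ secret and still attain $\omega(G)$ on every graph.

**Logarithmic factors.** The exponents in Proposition 2.6 are not optimized, and the construction is not intended for practical use. It would be valuable to obtain the factor $(\log n)^2$ without repeated comparisons, and to prove Theorem 2.2 with $\delta=0$.

**Other models.** The token process relies on the reversibility of the BTL model. Other link functions need a different linearization. We also do not determine the dependence on $L$ in Corollary 3.1.

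## Appendix A. Omitted Proofs in Section 2

We first record two standard tools.

**Lemma A.1.** *Let $\mathcal E$ be a finite set and $a>0$. Suppose that, for every strictly positive probability vector $\mu$ on $\mathcal E$, an oracle returns $x\ge0$ with $\langle\mu,x\rangle\le a$. Then polynomially many calls produce vectors whose average is at most $4a$ in every coordinate.*

*Proof.* Given any probability vector $\mu$, query the average of $\mu$ and the uniform vector. The answer satisfies $\langle\mu,x\rangle\le2a$ and $\|x\|_\infty\le2a|\mathcal E|$. The multiplicative weights algorithm for fractional packing [2] then gives an average of at most $4a$ after $O(|\mathcal E|\log(2|\mathcal E|))$ calls. ∎

**Lemma A.2.** *Let $d>0$. A weighted graph with $N\le2m$ vertices and total weight $W$ can be partitioned in polynomial time so that the weight between parts is at most $W/100+dN$, and every part with more than one vertex induces a graph of minimum degree at least $d$ and gap at least $g$.*

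*Proof.* We follow [18]. If a current part has a vertex of induced degree below $d$, split that vertex off. These steps cost at most $dN$ in total.

Otherwise, if the gap is below $g$, Cheeger's inequality gives a cut whose weight is at most $1/(400\ell)$ times the volume of either side. Split along this cut and charge it to the side with fewer vertices. Each vertex is charged at most $\log_2N\le2\ell$ times, so these cuts cost at most $2W\cdot2\ell/(400\ell)=W/100$. ∎

### A.1 Proof of Proposition 2.1

Let $N=|A|$. An *assignment* selects at least $0.99N$ terminals and gives each of them $D$ channels, of weight $1/D$ each, to $D$ distinct other terminals. Every average of assignments satisfies property 3. By Lemma A.1, it suffices to find, for each positive probability vector $\mu$ on the edges, an assignment with property 1 and
$$\sum_\gamma P_\gamma\sum_{e\in\gamma}\frac{\mu_e}{\eta_\gamma(e)}\le\frac14.\tag{A.1}$$

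Give edge $e$ the length $\alpha\mu_e+\beta\sqrt{\mu_e}$, where $\alpha=8N/\sigma$ and $\beta^2=8N/\tau$. On a path of length at most 1, put $\eta(e)=\min\{\sigma,\tau\beta\sqrt{\mu_e}\}$. Property 1 then holds, and
$$\sum_e\frac{\mu_e}{\eta(e)}\le\frac1{\alpha\sigma}+\frac1{\tau\beta^2}=\frac1{4N}.$$
So (A.1) holds if we use only such paths. Call a terminal *bad* if at most $D$ terminals, including itself, lie within distance 1 of it. It remains to show that at most $N/100$ terminals are bad.

For a bad terminal $a$, put $\phi=(\tfrac12-\operatorname{dist}(a,\cdot))_+$, and let $E_a$ be the set of edges that meet the support of $\phi$. The hypothesis gives
$$\tfrac12\le r\|\nabla\phi\|_*\le r\big(\varepsilon\alpha\,\mu(E_a)+\beta\sqrt{\mu(E_a)}\big).$$
One of the two terms is at least $1/4$, so $\mu(E_a)\ge C_1D/(128N)$.

Bad terminals whose supports share a vertex are within distance 1 of each other. Hence each vertex lies in at most $D$ supports, and each edge lies in at most $2D$ of the sets $E_a$. The number of bad terminals is therefore at most $256N/C_1=N/100$.

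If $H$ has no edges, the hypothesis excludes bad terminals, and paths of length zero suffice. ∎

### A.2 Proof of Proposition 2.2

**The algorithm is well defined.** Suppose that the support of $\phi$ contains only one terminal. Then $\phi$ vanishes at another terminal, so (2.1) gives the hypothesis of Proposition 2.1.

A greedy bipartition of $A$ cuts at least half of the channel weight. One of the two directions thus carries weight at least $0.24|A|$. Each terminal sends at most 1, so at least $|A|/8$ terminals on the sending side send at least $1/8$ across. Take these as $F$. It follows that $J\lesssim\log n$.

**Bounds on the flows.** By construction, $\langle f_u,\nabla\theta\rangle=\theta_u-\sum_vQ_{uv}\theta_v$. Cauchy–Schwarz and properties 1–3 give
$$\|f_u\|_2^2\le64\sum_e\Big(\sum_{\gamma\ni e,\ \gamma\text{ from }u}P_\gamma\eta_\gamma(e)\Big)\Big(\sum_{\gamma\ni e}\frac{P_\gamma}{\eta_\gamma(e)}\Big)\le64\tau.$$
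In each round we also have
$$\sum_{u\in F}|f_u(e)|\le8\sum_{\gamma\ni e}P_\gamma\le8\sigma.$$

**Privacy.** The vector $(\langle f_u,Z\rangle)_u$ has $\ell_1$ sensitivity at most $320\sigma J=320C_1r\varepsilon J$. The Laplace mechanism [12] gives $(\varepsilon/2,0)$-DP.

**Accuracy.** Let $o$ be the last vertex. Let $p_u(v)$ be the probability that the Markov chain with transition matrix $Q$, started at $u$, visits $v$. Then
$$\hat\theta_u-(\theta_u-\theta_o)=\Big\langle\sum_{v\ne o}p_u(v)f_v,\ Z-\nabla\theta\Big\rangle+\sum_{v\ne o}p_u(v)L_v.$$
The chain visits at most one vertex of each round, so $\sum_{v\ne o}p_u(v)\le J$ and $p_u(v)\le1$.

The flow in the first term has $\ell_2$ norm $O(rJ)$, and (2.2) applies to it. By Bernstein's inequality, the second term is $O(rJ(\sqrt{Jt'}+t'))$ except with probability $2\mathrm e^{-t'}$. Take $t'=t+\log(4n)$ and a union bound over $u$. ∎

### A.3 Proof of Proposition 2.3

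Fix $r>0$, and call $(u,v)$ a *demand* if $\omega_H(u,v)\le r$. A *link* is a pair of vertices together with a unit flow between them. We claim that, for every positive probability vector $\mu$ on $E(H)$, one can find a family $\mathcal F$ of links such that:

- every demand is joined by a path of $O(\ell^2)$ links;
- every link has $\|f\|_2\lesssim r$;
- $\sum_{f\in\mathcal F}\sum_e\mu_ef(e)^2\lesssim\ell r^2\varepsilon^2$.

**Nets.** For $0\le j\le J=\lceil\log_2|V(H)|\rceil$, give edge $e$ the resistance $r^{-2}(1+2^j\mu_e/\varepsilon^2)$. Let $R_j$ be the resulting effective resistance. It is a metric, and it increases with $j$. The optimal flow of a demand has energy at most $1+2^j\mu(E')$ on any edge set $E'$. In particular, $R_0\le2$ for every demand.

Call a demand *long at level $j$* if $R_j(u,v)>34$. Among the endpoints of such demands, choose a maximal set $X_j$ with pairwise $R_j$-distances above 34. We show that $|X_j|\le4\cdot2^j$. We may assume that $|X_j|\ge2$.

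For $p\in X_j$, let $h_p$ be harmonic off $X_j$ and equal to the indicator of $p$ on $X_j$. The network reduced to $X_j$ (the Schur complement) has the same effective resistances. Its conductances $c_{pq}$ satisfy Foster's identity [23],
$$\sum_{\{p,q\}}c_{pq}R_j(p,q)=|X_j|-1,$$
and $h_p$ has energy $\sum_qc_{pq}$. Hence at least half of the functions $h_p$ have energy at most $4/34$.

For such a $p$, choose a long demand $(p,p')$. Let $\psi_p$ be the potential equal to 1 at $p$, equal to 0 at $p'$ and harmonic elsewhere. Its energy is below $1/34$. The function
$$\phi_p=\min\{(2h_p-1)_+,\ \psi_p\}$$
has energy at most $17/34=1/2$, equals 1 at $p$ and vanishes at $p'$. These functions have disjoint supports, because $\sum_ph_p=1$.

Let $E_p$ be the set of edges that meet the support of $\phi_p$. Pair $\nabla\phi_p$ with the flow of the demand $(p,p')$. Cauchy–Schwarz gives $1\le(1+2^j\mu(E_p))/2$, that is, $\mu(E_p)\ge2^{-j}$. Each edge lies in at most two of the sets $E_p$, so $|X_j|\le4\cdot2^j$.

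**Links.** Put $X_{J+1}=V(H)$. For $0\le j\le J$, consider the graph on $X_j\cup X_{j+1}$ that joins the pairs with $R_j\le102$. Its greedy spanner [1] has $O(2^j)$ edges and replaces each edge by a path of $O(\ell)$ edges. Make each spanner edge a link, using its electrical flow at level $j$. This flow satisfies
$$\|f\|_2^2\le102r^2,\qquad\sum_e\mu_ef(e)^2\le102\cdot2^{-j}r^2\varepsilon^2.$$
Summing over the links and levels proves the last two parts of the claim.

For a demand $(u,v)$, let $j\le J$ be the last level at which it is not long. For $j<i\le J$, maximality gives $u_i,v_i\in X_i$ within $R_i$-distance 34 of $u,v$ respectively. Put $u_{J+1}=u$ and $v_{J+1}=v$. Then $R_i(u_i,u_{i+1})\le68$, likewise for $v$, and $R_j(u_{j+1},v_{j+1})\le102$. These $O(\ell)$ steps give a path of $O(\ell^2)$ links, which proves the claim.

**The release.** Lemma A.1 gives families $\mathcal F_1,\dots,\mathcal F_K$ with
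$$\frac1K\sum_k\sum_{f\in\mathcal F_k}f(e)^2\lesssim\ell r^2\varepsilon^2\qquad\text{for every }e.$$
Carry out this construction for each of the $O(\ell)$ dyadic values $r\in[m^{-1/2},1]$. For every link, release $K^{-1/2}\langle f,Z\rangle/r$ plus independent Gaussian noise. The entire vector has $\ell_2$ sensitivity $O(\ell\varepsilon)$. Noise of standard deviation $C\ell\sqrt{\log(2/\delta)}$ therefore gives $(\varepsilon/2,\delta)$-DP [12].

For a pair with $\omega_H(u,v)\le1$, take the smallest dyadic $r\ge\omega_H(u,v)$. Add the released values, with signs, along its path in each family, and multiply the total by $rK^{-1/2}$. The result is $\langle\bar f,Z\rangle$ plus Gaussian noise. Here $\bar f$ is a unit flow from $u$ to $v$ with $\|\bar f\|_2\lesssim\ell^2r$, and the noise has standard deviation $O(r\ell^2\sqrt{\log(2/\delta)})$.

By (2.2) and a union bound, all these estimates have error at most $C\ell^3\sqrt{\log(2/\delta)}\,\omega_H(u,v)$ with probability $1-O(m^{-5})$. By linear programming, choose $\hat\theta\in[-1,1]^{V(H)}$ that agrees with every estimate within this tolerance. Output zero if there is none. On the good event $\theta$ is feasible, and the triangle inequality gives the result. Pairs with $\omega_H(u,v)>1$ have error at most 4. ∎

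### A.4 Proof of Proposition 2.4

Suppose that a pair is compared $k$ times and that $e^+$ wins $W\sim\mathrm{Bin}(k,p)$ of the comparisons. Here $p\in[0.11,0.89]$. We have
$$\mathbb E\operatorname{har}(W)=\int_0^1\frac{1-(1-ps)^k}{s}\,ds=\sum_{j\le k}\frac{1-(1-p)^j}{j}=\operatorname{har}(k)+\log p+O(\mathrm e^{-ck}).$$
Clip $W$ to the integers in $[k/20,19k/20]$, and set $Z_e=\operatorname{har}(W)-\operatorname{har}(k-W)$ on all $k$ edges. By Chernoff's bound, $\mathbb EZ_e=(\nabla\theta)_e+O(1/m)$. The bias of $\langle f,Z\rangle$ is therefore $O(\|f\|_2)$.

Changing one outcome changes each of these $k$ coordinates by at most $40/k$, which proves adjacency. It changes $\langle f,Z\rangle$ by at most $40$ times the absolute value of the average of $f$ over the $k$ edges. The squares of these bounds sum to at most $1600\|f\|_2^2$. McDiarmid's inequality now gives (2.2). ∎

### A.5 Proof of Proposition 2.5

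**Stability.** Fix all internal randomness, including a sequence of bin labels at each vertex. Adding one token before a step adds exactly one token after it. Indeed, either the decision to move is unchanged, or the extra token triggers a move and appears at the winner. Each step is therefore nonexpansive in $\ell_1$ on the vector of token counts.

Changing one outcome changes the counts after that step by at most 4 in $\ell_1$. The same then holds for the final counts and for the bins. This proves (a).

For (b), "with high probability" means with probability $1-O(m^{-20})$. Each Chernoff bound below has exponent at least a large multiple of $\ell$, by the choice of $D_0$. Union bounds over polynomially many events are therefore harmless. Write $b(S)=\sum_{x\in S}b_x$.

**Step 1: the batches are expanders.** By the easy direction of Cheeger's inequality, every cut $(S,S^c)$ contains at least $(gB/2)\min\{b(S),b(S^c)\}$ edges. The minimum cut is thus at least $gD_0/2\ge CB\ell$.

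Karger's theorem [19] states that sampling the edges of an $N$-vertex multigraph with probability $p$ keeps every cut within a factor $1\pm\frac12$ of its mean, with probability $1-\beta$, provided that $p$ times the minimum cut is at least $C\log(N/\beta)$. Hence, with high probability, every batch has degrees at most $3b_x/2$ and cuts of size at least $(g/4)\min\{b(S),b(S^c)\}$.

Condition on such batches. Condition also on the total number of tokens, which is at most $2\rho b(X)\le m$ with high probability.

**Step 2: the law of one token given the earlier ones.** Number the tokens so that their initial positions are independent with law $b_x/b(X)$. When a token leaves $x$ along $e$, let it be the one of rank $\lfloor U_eb_x\rfloor+1$ among those at $x$. This does not change the counts, and the first $j-1$ tokens now move independently of all later ones.

Put $\rho'=4\mathrm e^4\rho=g/24$. Call a set of tokens *sparse* if at every time at most $\rho'b_x$ of them are at each $x$.

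Condition on the trajectories of tokens $1,\dots,j-1$, and suppose that these tokens are sparse. The conditioning imposes one event on each pair consisting of an outcome and its $U_e$, so these pairs remain independent. If an earlier token uses $e$, token $j$ does not move at that step.

Otherwise, let $N'_x,N'_y$ count the earlier tokens at the endpoints of $e=xy$. Token $j$ moves from $x$ to $y$ with probability $\alpha_e\zeta_ew_y/b_x$, and from $y$ to $x$ with probability $\alpha_e\zeta_ew_x/b_y$, where
$$\alpha_e^{-1}=1-\zeta_ew_yN'_x/b_x-\zeta_ew_xN'_y/b_y\in[\tfrac12,1].$$
The factor $\alpha_e$ is the same in both directions. Token $j$ therefore follows a Markov chain whose steps are all reversible for
$$\pi_x=\frac{b_xw_x}{\sum_zb_zw_z}.$$
The stationary flux $q_e$ across an unused edge $e=xy$ satisfies
$$c/b(X)\le q_e\le\min\{\pi_x/b_x,\ \pi_y/b_y\}.\tag{A.2}$$

**Step 3: few edges are used.** The initial law of token $j$ is at most $\mathrm e^2\pi$, and every step preserves this bound. So, given sparse earlier tokens, token $j$ is at $x$ at a given time with probability at most $\mathrm e^4b_x/b(X)$.

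Fix a vertex $x$ and a time. Count the tokens $j$ that are then at $x$ and whose predecessors are sparse. This count is dominated by a binomial variable of mean at most $\rho'b_x/2$. With high probability all such counts are at most $\rho'b_x$. Considering the first $j$ at which sparseness fails shows that the whole set of tokens is then sparse.

Now reveal the process in time order. While the counts are at most $\rho'b_x$, each edge moves a token with conditional probability at most $\rho'$. Hence, with high probability, at most $3\rho'b_x=gb_x/8$ edges at $x$ are used in each batch. Both conclusions also hold for every initial segment of the tokens.

**Step 4: mixing.** Suppose that the first $j-1$ tokens satisfy both conclusions of Step 3. In each batch, the edges they leave unused form cuts of size at least $(g/8)\min\{b(S),b(S^c)\}$. Let $q(x)$ be the sum of $q_e$ over these edges at $x$. By (A.2), $q(x)\le3\pi_x/2$. Cheeger's inequality and (A.2) then give
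$$\mathcal D(h):=\sum_eq_e(\nabla h)_e^2\ge cg^2\operatorname{Var}_\pi(h),$$
where sums run over the unused edges of the batch.

Let $h$ be the density of token $j$ relative to $\pi$ at the start of the batch. Let $\xi_e$ be the gradient of the density on $e$ just before $e$ is processed. That step changes the density at an endpoint $x$ by $\pm q_e\xi_e/\pi_x$. It reduces the variance by
$$2q_e\xi_e^2-q_e^2\xi_e^2(\pi_x^{-1}+\pi_y^{-1})\ge q_e\xi_e^2.$$
The batch thus reduces the variance by at least $\Delta=\sum_eq_e\xi_e^2$.

Throughout the batch, the density at $x$ stays within $z_x=\sum_{e\ni x}q_e|\xi_e|/\pi_x$ of $h_x$. By Cauchy–Schwarz, $z_x^2\le q(x)\pi_x^{-2}\sum_{e\ni x}q_e\xi_e^2$. Consequently
$$\mathcal D(h)\le3\Delta+3\sum_xq(x)z_x^2\le17\Delta.$$
Each batch therefore multiplies the variance by at most $1-cg^2$. The initial variance is at most $\mathrm e^4$. After $B$ batches, the conditional law of token $j$ is within $m^{-30}$ of $\pi$ in total variation.

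Couple the tokens one at a time to independent samples from $\pi$. With high probability all final positions agree with these samples.

**Step 5: the measurements.** The total number of tokens is Poisson. Up to total variation $O(m^{-20})$, the bin counts are therefore independent Poisson variables. A bin at $x$ has mean
$$\nu=\frac{\rho b_x}{s_xM}\,\mathrm e^{\theta_x-\theta_o}\ge\frac{\rho D_0}{\mathrm e^2BM}\ge C\ell.$$
For $N\sim\mathrm{Poisson}(\nu)$,
$$\mathbb E\operatorname{har}(N)=\int_0^1\frac{1-\mathrm e^{-\nu s}}{s}\,ds=\log\nu+\gamma_{\rm E}+O(\mathrm e^{-\nu}).$$
Clipping is inactive when $\nu/2\le N\le2\nu$. By Chernoff's bound and Cauchy–Schwarz, each measurement has mean $\theta_x-\theta_o+O(m^{-30})$. Mixing its law with a point mass at $4$ or $-4$, of weight $O(m^{-30})$, makes the mean exact. ∎

### A.6 Proof of Proposition 2.6

Put $D=20000D_0$, $\Gamma=5D_0\lceil\ell\rceil$ and $r=\omega(G)$. The construction proceeds in stages. After $t$ stages we have a set $E_t\subseteq E$ of remaining edges and a multigraph $H_t$, whose vertices are $V$ and some star centers. Both depend only on $G$ and $\varepsilon$. Initially $E_0=E$ and $H_0$ has no edges.

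Each edge of $H_t$ carries $M$ measurements. We reserve $\lceil30\ell\rceil$ of them for each later stage and one for the output $Z$. We maintain $|E_t|\le10^{-t}m$ and
$$\|\nabla_{E\setminus E_t}\phi\|_*\le5D_0t\,\|\nabla_{H_t}\phi\|_*\qquad\text{for all }\phi.\tag{A.3}$$
We stop when $|E_t|\le D$, which takes at most $\lceil\ell\rceil$ stages.

Here is the consequence of (A.3) that we need. Let $u,v\in V$. Suppose that $\phi$ takes its values in $[\phi_v,\phi_u]$ and has nonzero gradient on at most $D$ edges of $E_t$. By (2.1),
$$\phi_u-\phi_v\le\omega_G(u,v)\big(\Gamma\|\nabla_{H_t}\phi\|_*+\sqrt D\,(\phi_u-\phi_v)\big).$$
Since $r\sqrt D\le1/2$, this gives
$$\phi_u-\phi_v\le2\Gamma\,\omega_G(u,v)\,\|\nabla_{H_t}\phi\|_*.\tag{A.4}$$
At the end of the construction, the condition on $E_t$ holds for every $\phi$. Truncation and (2.1) then show that the final graph $H$ is connected and has property 1.

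We now describe one stage, assuming $|E_t|>D$.

**Step 1: choosing anchors.** Let $A$ be the set of $N=2|E_t|$ half-edges of $E_t$, each placed at its endpoint. If the support of $\phi\ge0$ contains at most $D$ of them, then $\phi$ vanishes at another one, and its gradient is nonzero on at most $D$ edges of $E_t$. By (A.4), Proposition 2.1 applies to $H_t$ with $2\Gamma r$ in place of $r$. It gives channels with
$$\tau\lesssim\ell^{32}r^2,\qquad\sigma\lesssim\ell^{21}r\varepsilon.$$

Apply Lemma A.2, with $d=1/100$, to the graph on $A$ with weights $P_{ab}+P_{ba}$. The weight between parts is at most $0.02N$. Parts with fewer than $D/100$ terminals contain total weight at most $0.01N$, because $P_{ab}\le1/D$. The other parts thus contain weight at least $0.96N$. Each terminal sends at most 1, so these parts contain at least $0.96N$ terminals.

Divide each of these large parts into groups of size between $D/100$ and $D/50$. Choose one terminal of each group as its anchor, and write $\hat a$ for the anchor of $a$. There are at most $100N/D$ anchors, and at least 92% of the edges of $E_t$ have both halves anchored.

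**Step 2: routing to the anchors.** In a large part, let $d_x\ge1/100$ be the weighted degrees. Let $Q$ be the lazy random walk on the part, with stationary law $\pi$, and put
$$h_a=\sum_{k\ge0}\big(Q^k(a,\cdot)-\pi\big).$$
The gap is at least $g$ and $\min\pi\ge1/(200N)$, so $\|h_a\|_1\le\Lambda:=C\ell^3$. Reversibility gives $h_a(x)/d_x=h_x(a)/d_a$.

For a channel $\gamma$ from $x$ to $y$ inside the part, put $k_{a\gamma}=\frac12(h_a(x)/d_x-h_a(y)/d_y)$. Put $k_{a\gamma}=0$ for all other channels. Write $\nabla\phi(\gamma)=\phi_x-\phi_y$. Since $h_a(I-Q)=\mathbf 1_a-\pi$, we have
$$\phi_a-\pi(\phi)=\sum_\gamma k_{a\gamma}P_\gamma\nabla\phi(\gamma),\qquad\sum_\gamma|k_{a\gamma}|P_\gamma\le\frac\Lambda2,\qquad\sum_a|k_{a\gamma}|\le100\Lambda.$$
Thus the coefficients $c_{a\gamma}=k_{\hat a\gamma}-k_{a\gamma}$ satisfy
$$\phi_{\hat a}-\phi_a=\sum_\gamma c_{a\gamma}P_\gamma\nabla\phi(\gamma),\qquad\sum_\gamma|c_{a\gamma}|P_\gamma\le\Lambda,\qquad\sum_a|c_{a\gamma}|\le\kappa:=3\Lambda D.$$

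For $e\in\gamma$, define
$$\eta'_{\gamma e}=\kappa\,\eta_\gamma(e),\qquad\nu_{a\gamma e}=|c_{a\gamma}|P_\gamma/\eta'_{\gamma e}.$$
With suitable signs $s_{a\gamma e}=\pm1$, the preceding identity reads
$$\phi_{\hat a}-\phi_a=\sum_{\gamma,e}\nu_{a\gamma e}\,s_{a\gamma e}\,\eta'_{\gamma e}\,(\nabla\phi)_e.\tag{A.5}$$
We have $\Lambda\kappa\tau\lesssim\ell^{48}r^2$ and $\kappa\sigma\lesssim\ell^{34}r\varepsilon$. Since $r\le c\ell^{-35}$, Proposition 2.1 gives
$$\sum_{a,\gamma}\nu_{a\gamma e}\le1,\qquad\sum_{\gamma,e}\nu_{a\gamma e}(\eta'_{\gamma e})^2\le\frac{c'}\ell,\qquad\eta'_{\gamma e}\le\frac{c'\varepsilon}\ell,\tag{A.6}$$
where $c'$ can be made as small as we wish.

By (A.6) and Cauchy–Schwarz, the linear map from $\nabla_{H_t}\phi$ to $(\phi_{\hat a}-\phi_a)_a$ in (A.5) has $\ell_1$ and $\ell_2$ operator norms at most 1.

**Step 3: the new stars.** Replace each edge of $E_t$ with anchored halves $a,a'$ by an edge between $\hat a$ and $\hat a'$. If $\hat a=\hat a'$, remove the edge from $E_t$ without using its outcome.

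Apply Lemma A.2, with $d=D_0$, to the resulting loopless multigraph on the anchors. At most
$$\frac{|E_t|}{100}+\frac{100D_0N}{D}=0.02|E_t|$$
edges lie between parts. Remove from $E_t$ all edges inside parts. The remaining set $E_{t+1}$ has at most $|E_t|/10$ edges.

For each part with more than one anchor, add a new center $o$. Join it to the location of each anchor $x$ by $s_x=\lfloor d_x/D_0\rfloor$ parallel edges, where $d_x$ now denotes the degree in this part. This defines $H_{t+1}$. Over all stages, at most $2m/D_0$ edges are added.

To verify (A.3), consider a removed edge with halves $a,a'$. Its gradient is the difference between the values at $a$ and at $a'$ of
$$(\phi_a-\phi_{\hat a})+(\phi_{\hat a}-\phi_o),$$
where the second term is omitted if $\hat a=\hat a'$. Step 2 controls the first term. The second term is obtained by averaging the gradient over $s_x$ parallel edges and copying it $d_x$ times. That map has $\ell_1$ and $\ell_2$ norms at most $2D_0$. Hence
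$$\|\nabla_{E_t\setminus E_{t+1}}\phi\|_*\le2(1+2D_0)\|\nabla_{H_{t+1}}\phi\|_*,$$
and (A.3) follows.

**Step 4: moving the comparisons.** For each anchored $a$ and each pair $(\gamma,e)$, draw an independent $\mathrm{Poisson}(\nu_{a\gamma e})$ number of measurements from those reserved on $e$ for this stage. No measurement is drawn twice, and draws beyond the reserve are ignored. By (A.6), a given reserve is exceeded with probability $O(m^{-30})$.

Let $\Pi_a$ be the product of $1+s_{a\gamma e}\eta'_{\gamma e}z$ over the measurements $z$ drawn for $a$. Clip $\Pi_a$ to $[\mathrm e^{-4},\mathrm e^4]$, and flip a coin whose probability of heads is $\mathrm e^{-5}$ times the clipped value.

For an edge inside a part, declare $\hat a$ the winner if the endpoint at $a$ won the real comparison and the coin of $a$ shows heads. Do the same for $a'$. Otherwise the edge is void. Run Algorithm 2 on each part, and give $M$ of the measurements at $x$ to each of its $s_x$ star edges, oriented from $x$ to $o$.

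**Proof of property 2.** We argue by induction on the stages. Up to the total variation error accumulated so far, we may assume that the unused measurements on $H_t$ are independent, unbiased, and independent of the outcomes on $E_t$. We may also assume that the reserves are unlimited.

The products $\Pi_a$ are then independent. The exponential formula for Poisson products and (A.5) give
$$\mathbb E\,\Pi_a=\mathrm e^{\theta_{\hat a}-\theta_a}.$$
Take $p=\pm20\ell$. The inequality $(1+x)^p\le1+px+Cp^2x^2$ for $|px|\le1/2$, together with (A.6), gives
$$\mathbb E\,\Pi_a^p\le\exp\big(2|p|+Cp^2c'/\ell\big)\le\mathrm e^{3|p|}.$$
By Markov's inequality, clipping changes the mean by $O(m^{-20})$.

Up to this error per coin, the coins are independent with heads probabilities $\mathrm e^{-5}w_{\hat a}/w_a$. They are also independent of the unused measurements and of the outcomes on $E_t$. The anchor $\hat a$ then wins its edge with probability
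$$\frac{w_a}{w_a+w_{a'}}\cdot\mathrm e^{-5}\frac{w_{\hat a}}{w_a}=\zeta_ew_{\hat a},\qquad\zeta_e=\frac{\mathrm e^{-5}}{w_a+w_{a'}}.$$
This probability lies in $[\mathrm e^{-8},1/2]$, so Proposition 2.5(b) applies. It defines the scores of the new centers and gives the inductive hypothesis for the next stage. The errors from all coins, reserves and parts sum to $O(m^{-10})$.

**Proof of property 3.** Fix all internal randomness except the coin flips, and regard the coins as published. Given their values, every measurement is a deterministic function of $Y$. Each real outcome enters at most one run of Algorithm 2. By Proposition 2.5(a), adjacent data sets with the same coins have at most four differing measurements in the entire construction.

Each measurement enters at most one coin, through one factor. By (A.6), it changes the logarithm of the heads probability by at most $10c'\varepsilon\le\varepsilon/8$. The heads probability is below $1/2$, so the same bound holds for tails. Multiplying the conditional probabilities over the stages shows that the vector of coins is $(\varepsilon/2,0)$-DP.

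Given the coins, $Z$ changes by at most 32 in $\ell_1$. Adaptive composition proves property 3. Finally, every step above takes polynomial time. ∎

### A.7 Proof of Theorem 2.3

By (2.1) and truncation, there is $\phi:V\to[0,s]$ with $\phi_u=s$, $\phi_v=0$ and $\|\nabla\phi\|_*\le1$. Take any $\theta^0\in[-\frac12,\frac12]^n$, and put $\theta^1=\theta^0+\phi/2$.

Let $p^0,p^1\in\mathbb R^E$ be the corresponding winning probabilities. The logistic function is $\frac14$-Lipschitz, so
$$p^1-p^0=\alpha+\beta,\qquad\|\alpha\|_2+\varepsilon\|\beta\|_1\le\tfrac18.$$
We may take each $\alpha_e$ between 0 and $p^1_e-p^0_e$. Consider the intermediate data distribution with probabilities $p'=p^0+\alpha$.

Since $p^0_e(1-p^0_e)\ge1/6$, the Kullback–Leibler divergence of this distribution from the one at $p^0$ is at most $6\|\alpha\|_2^2$. By Pinsker's inequality, their total variation distance is at most $3\|\alpha\|_2$.

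The data at $p'$ and at $p^1$ can be coupled with expected Hamming distance $\|\beta\|_1$. Changing one outcome changes the law of a private output by at most $\mathrm e^\varepsilon-1+\delta\le3\varepsilon$ in total variation.

The output laws under $\theta^0$ and $\theta^1$ are therefore within $3\|\alpha\|_2+3\varepsilon\|\beta\|_1\le3/8$. Any test between them errs with probability at least $5/16$ under one of the two. The two values of $\theta_u-\theta_v$ differ by $s/2$, so the risk is at least $(5/16)(s/4)\ge s/16$.

For top-$k$ recovery, choose $\theta^0_u=-s/8$ and $\theta^0_v=s/8$. Give $k-1$ other items the score $1/2$, and the rest the score $-1/2$. Both $\theta^0$ and $\theta^1$ then have separation at least $s/4$ at rank $k$. The top-$k$ set contains $v$ but not $u$ under $\theta^0$, and $u$ but not $v$ under $\theta^1$. The same testing bound applies. ∎

## Appendix B. Omitted Proofs in Section 4

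### B.1 Proof of Proposition 4.1

Choose an integer $s\le n-1$ with $s\asymp\varepsilon^{-2/3}$, so that $s\gtrsim\sqrt n$. From any item, spread one unit of flow evenly over $s$ consecutive items, using the rematches. From each of these items, send $1/(sn)$ to every other item along the round robin.

The resulting flow ends at the uniform distribution and satisfies
$$\|f\|_2\lesssim\frac{\sqrt s}{n}+\frac1{\sqrt{sn}},\qquad\|f\|_\infty\lesssim\frac1{sn}.$$
Taking the difference of two such flows gives $\omega(G)\lesssim1/(n\varepsilon^{1/3})$.

For the reverse inequality, put $\phi_i=(1-(i-1)/s)_+$. Its gradient has $\ell_2$ norm $n/\sqrt s$ on the rematches and $\ell_1$ norm at most $sn$ on the round robin. Hence $\|\nabla\phi\|_*\lesssim n\varepsilon^{1/3}$. Since $\phi_1-\phi_n=1$, (2.1) completes the proof. ∎

### B.2 Proof of Proposition 4.2

An optimal flow divides evenly among parallel edges, so $\omega(G)=\max\{\sqrt{(n-1)/n^3},\,1/n\}=1/n$. Theorem 2.1 gives the upper bound on the risk.

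For the lower bound we use [3, Theorem 2]; see also [16]. It implies that every $(1/2,0)$-DP algorithm for the prefix sums of $x\in\{0,1\}^{n-1}$ has worst-case expected maximum error $\Omega((\log n)^2)$.

Given $x$, put $\theta_1=0$ and $\theta_{i+1}-\theta_i=x_i/(4n)$. Simulate the comparisons and apply an $(\varepsilon,0)$ edge DP estimator. Changing one bit changes the winning probability of only $n^3$ comparisons, each by at most $1/(16n)$. All winning probabilities lie in $[1/4,3/4]$.

Couple the two simulated data sets maximally, coordinate by coordinate. Given either data set, each affected outcome differs independently with probability at most $1/(4n)$. By group privacy, output probabilities change by a factor of at most
$$\Big(1+\frac{\mathrm e^\varepsilon-1}{4n}\Big)^{n^3}\le\mathrm e^{1/2}.$$
The values $4n(\hat\theta_i-\hat\theta_1)$ are thus $(1/2,0)$-DP estimates of the prefix sums. The risk is therefore $\Omega((\log n)^2/n)$.

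The perturbed MLE $\tilde\theta$ minimizes the negative log-likelihood plus $\frac\gamma2\|\theta\|_2^2+\langle\xi,\theta\rangle$. The coordinates of $\xi$ are independent Laplace variables of scale $O(1/\varepsilon)$. The calibration in [5] requires $\gamma\ge4\kappa_2/\varepsilon$, and condition (A2) there forces $\kappa_2>4$ for the logistic link. So $\gamma\ge16n^2$.

Sum the first-order conditions over either half $S$ of the path. Only the $n^3$ comparisons that cross the middle contribute to the likelihood term, so
$$\gamma\Big|\sum_{i\in S}\tilde\theta_i\Big|\le n^3+\Big|\sum_{i\in S}\xi_i\Big|=n^3+O_{\mathbb P}(n^{5/2}).$$
The average of $\tilde\theta$ over each half is thus at most $1/8+o_{\mathbb P}(1)$ in absolute value. If $\theta$ equals $1$ on one half and $-1$ on the other, the maximum error is at least $7/4-o_{\mathbb P}(1)$. ∎
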